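\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\St}{St}
\newcommand{\LiL}{\Li^{\mathcal L}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[The depth conjecture in depth two without radicals]{Surjectivity in the Goncharov depth conjecture:\\ depth two without radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

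\begin{abstract}
We prove the surjectivity part of Goncharov's depth conjecture in depth two and all weights for every field with enough roots of unity, in particular for the function field of every complex variety. In each weight a finite set of roots of unity suffices, and no roots of the variables are extracted. We also show that over $\CC(x,y)$ this cannot be achieved with the function $\Li_{n-1,1}$ alone when $n\geq 8$.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

The multiple polylogarithm of depth $d$ and weight $n=n_1+\dots+n_d$ is the analytic continuation of
\[
\Li_{n_1,\dots,n_d}(x_1,\dots,x_d)=\sum_{0<m_1<\dots<m_d}\frac{x_1^{m_1}\cdots x_d^{m_d}}{m_1^{n_1}\cdots m_d^{n_d}},\qquad |x_i|<1 .
\]
For an infinite field $\F$, formal versions $\LiL_{n_1,\dots,n_d}$ of these functions, taken modulo products and with arguments in $\F^\times$, span a Lie coalgebra $\mathcal L(\F)$; see \cite[\S3]{CGRR} and \cite{CMRR}. It is graded by weight and carries an increasing depth filtration $\mathcal D_\bullet$. Let $\mathcal B_n(\F)$ be the span of the classical polylogarithms $\LiL_n(x)$, and put $\mathcal B(\F)=\bigoplus_{n\ge2}\mathcal B_n(\F)$. Discarding from the cobracket all terms with a factor of weight one gives the truncated cobracket $\Db$. It kills $\mathcal B(\F)$, and its iterates give maps to the components of the cofree Lie coalgebra on $\mathcal B(\F)$:
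\begin{equation}\label{EqMap}
\Db^{[d-1]}\colon \mathrm{gr}^{\mathcal D}_d\mathcal L_{\ge2}(\F)\longrightarrow \mathrm{coLie}_d\bigl(\mathcal B(\F)\bigr).
\end{equation}
For $d=2$ the target is $\bigwedge^2\mathcal B(\F)$.

\begin{conjecture}[{Goncharov, \cite[Conjecture 7.6]{Gon01}}]\label{ConjDepth}
For every $d\ge1$, the kernel of $\Db^{[d]}$ on $\mathcal L_{\ge 2}(\F)$ is $\mathcal D_d\mathcal L_{\ge2}(\F)$, and the map \eqref{EqMap} is bijective.
\end{conjecture}

Charlton, Gangl, Radchenko and Rudenko \cite[Theorem 5]{CGRR} proved that \eqref{EqMap} is surjective for all $d$ when $\F$ is quadratically closed. They also expressed every double polylogarithm through $\Li_{n-1,1}$ \cite[Theorem 2]{CGRR}, a result extended to all depths by Charlton, Radchenko and Rudenko \cite{CRR}. These constructions take roots of the variables. In particular, the preimage of $\LiL_a(x)\wedge\LiL_b(y)$ found in \cite{CGRR} involves iterated square roots of $y$, so it says nothing about surjectivity for $\CC(x,y)$. We show that in depth two these radicals can be replaced by constants.

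\begin{theorem}\label{ThmMain}
Let $\mathcal P$ be a set of primes with $\sum_{p\in\mathcal P}1/p=\infty$. For every $n\ge4$ there is a product $N$ of distinct primes from $\mathcal P$ with the following property. If $\F$ contains a primitive $N$th root of unity, $x,y\in\F^\times$, and $a+b=n$ with $a,b\ge2$, then $\LiL_a(x)\wedge\LiL_b(y)$ is the truncated cobracket of a rational linear combination of elements
\begin{equation}\label{EqElements}
\LiL_{k,n-k}\bigl(\zeta x^\alpha y^\beta,\ \eta x^\gamma y^\delta\bigr),\qquad 0<k<n,\quad \zeta,\eta\in\mu_N,\quad \alpha,\beta,\gamma,\delta\in\Z_{\ge0}.
\end{equation}
Consequently, if $\F$ contains a primitive $p$th root of unity for every $p\in\mathcal P$, then
\[
\Db\colon \mathrm{gr}^{\mathcal D}_2\mathcal L_{\ge2}(\F)\longrightarrow{\textstyle\bigwedge^2}\mathcal B(\F)
\]
is surjective in all weights.
\end{theorem}

The last assertion applies to every extension of $\Q^{\mathrm{ab}}$ and to every field with an algebraically closed subfield. A simple instance of such an identity, in weight five, is
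\[
\LiL_2(x)\wedge\LiL_3(y)=-\tfrac12\,\Db\Bigl(\LiL_{4,1}(x/y,\,y)+\LiL_{4,1}(xy,\,1/y)\Bigr),
\]
where we have allowed negative exponents for brevity. Identities that use only $\Li_{n-1,1}$, as this one and those of \cite{CGRR} do, cannot give the theorem for $n\ge8$ (Proposition~\ref{PropNotEnough}).

Theorem~\ref{ThmMain} does not settle the whole surjectivity problem. It does not treat $d\ge3$, nor fields with few roots of unity such as $\Q(x,y)$. We also give no explicit value for $N$.

In \S\ref{SecProof} we show that a failure of the theorem would produce exponentially many paths in the Stern--Brocot tree, all of which survive a sieve by the primes dividing $N$. In \S\ref{SecSieve} we use expansion in $\SL_2(\Z/q\Z)$ to show that this is impossible for a suitable $N$. In \S\ref{SecDepth} we return to Conjecture~\ref{ConjDepth} and to the role of $\Li_{n-1,1}$.

\section{Proof of Theorem~\ref{ThmMain}}\label{SecProof}

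Consider the generating functions
\[
\ell(x\mid t)=\sum_{a\ge2}\LiL_a(x)\,t^{a-1},\qquad
L(x,y\mid t_1,t_2)=\sum_{k,l\ge1}\LiL_{k,l}(x,y)\,t_1^{k-1}t_2^{l-1}.
\]
Note that $\ell(x\mid 0)=0$. We need two standard facts. The first is Goncharov's formula for the coproduct of double polylogarithms \cite[\S6]{Gon05}. After truncation, and using the inversion relation $\ell(x^{-1}\mid t)=\ell(x\mid -t)$, it reads
\begin{equation}\label{EqThree}
\begin{split}
\Db L(x,y\mid t_1,t_2)={}&\ell(x\mid t_1)\wedge\ell(y\mid t_2)\\
&-\ell(x\mid t_1-t_2)\wedge\ell(xy\mid t_2)-\ell(xy\mid t_1)\wedge\ell(y\mid t_2-t_1)
\end{split}
\end{equation}
for all $x,y\in\F^\times$. (The overall sign is a convention.) The connection between this formula and the modular triangulation is due to Goncharov \cite{Gon98}. The second fact is the distribution relation: if $\F$ contains a primitive $p$th root of unity, then $\ell(x^p\mid t)=\sum_{\theta\in\mu_p}\ell(\theta x\mid pt)$. For $t_1=t_2$ the last two terms of \eqref{EqThree} vanish, so
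\begin{equation}\label{EqDist}
\Db L(x^p,y\mid t,t)=\sum_{\theta\in\mu_p}\ell(\theta x\mid pt)\wedge\ell(y\mid t).
\end{equation}
As in \cite{CGRR}, we separate weights by combining distribution relations with polynomial interpolation. Here, however, we raise the arguments to powers instead of extracting roots.

The substitutions in \eqref{EqThree} are given by the matrices
\[
U=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
For a word $w=w_1\dots w_k$ in the letters $U,V$, put $g_w=w_k\cdots w_1\in\SL_2(\Z)$. Conjugation by $\mathrm{diag}(1,-1)$ takes $U,V$ to the free generators of the monoid of nonnegative matrices in $\SL_2(\Z)$. Hence distinct words give distinct matrices.

For squarefree $N$, the group $\SL_2(\Z)$ acts on $X_N=\prod_{p\mid N}\mathbb P^1(\Fp)$. For $\xi\in X_N$, let $\omega(\xi)$ be the number of primes $p\mid N$ with $\xi_p=(0:1)$. Call a word $w$ \emph{$(N,K)$-sifted} if there is $\xi\in X_N$ such that
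\[
\omega(g_{w'}\xi)\le K\quad\text{for every prefix $w'$ of $w$},
\]
including the empty word and $w$ itself. The following proposition is proved in \S\ref{SecSieve}.

\begin{proposition}\label{PropSieve}
Suppose that $\sum_{p\in\mathcal P}1/p=\infty$. For all $K\ge0$ and $\kappa>0$ there is a product $N$ of distinct primes from $\mathcal P$ such that, for all large $k$, at most $e^{\kappa k}$ words of length $k$ are $(N,K)$-sifted.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Take $N$ from Proposition~\ref{PropSieve} with $K=n$ and $\kappa=(\log2)/(2n)$. Fix $x,y\in\F^\times$. Let $\varphi\colon\bigwedge^2\mathcal B(\F)\to\Q$ be a linear functional that vanishes in weights other than $n$ and kills the truncated cobrackets of all elements \eqref{EqElements}. We apply $\varphi$ to power series coefficientwise. It suffices to prove that
\begin{equation}\label{EqGoal}
\varphi\bigl(\ell(x\mid t_1)\wedge\ell(y\mid t_2)\bigr)=0
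\end{equation}
for every such $\varphi$.

Choose an injective character $\chi\colon\mu_N\to\CC^\times$. For $s=(s_1,s_2)\in(\Z/N\Z)^2$ and monomials $x',y'$ in $x,y$ with nonnegative exponents, put
\[
Q(x',y';s\mid t)=\sum_{\zeta,\eta\in\mu_N}\chi(\zeta)^{s_1}\chi(\eta)^{s_2}\,
\varphi\bigl(\ell(\zeta x'\mid t_1)\wedge\ell(\eta y'\mid t_2)\bigr).
\]
This is a homogeneous complex polynomial of degree $n-2$ in $t=(t_1,t_2)$, and it is divisible by $t_1t_2$. Apply \eqref{EqThree} to $(\zeta x',\eta y')$ and observe that
\[
\chi(\zeta)^{s_1}\chi(\eta)^{s_2}=\chi(\zeta)^{s_1-s_2}\chi(\zeta\eta)^{s_2}=\chi(\zeta\eta)^{s_1}\chi(\eta)^{s_2-s_1}.
\]
Summing over $\zeta$ and $\eta$, we obtain
\begin{equation}\label{EqRec}
Q(x',y';s\mid t)=Q(x',x'y';Us\mid Ut)+Q(x'y',y';Vs\mid Vt).
\end{equation}
Next, suppose that a prime $p\mid N$ divides $s_1$. Then $\chi(\zeta)^{s_1}$ is constant on the cosets of $\mu_p$ in $\mu_N$. Summing over each coset by means of \eqref{EqDist} gives
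\begin{equation}\label{EqZero}
Q(x',y';s\mid p,1)=0\qquad\text{if } p\mid N\text{ and } p\mid s_1 .
\end{equation}

The sum of $Q(x,y;s\mid t)$ over all $s$ is $N^2$ times the left side of \eqref{EqGoal}. Suppose, for a contradiction, that $Q(x,y;s\mid t)\ne0$ for some $s$, which we now fix. Starting from $(x_\varnothing,y_\varnothing)=(x,y)$, define
\[
(x_{wU},y_{wU})=(x_w,x_wy_w),\qquad (x_{wV},y_{wV})=(x_wy_w,y_w),
\]
and put $Q_w(t)=Q(x_w,y_w;g_ws\mid g_wt)$. Then \eqref{EqRec} becomes
\[
Q_w=Q_{wU}+Q_{wV}.
\]
Let $\mathcal T$ be the tree of words $w$ such that $Q_{w'}\ne0$ for every prefix $w'$ of $w$. It contains the empty word. Every vertex of $\mathcal T$ has a child in $\mathcal T$, and an only child carries the same polynomial as its parent.

\emph{The tree grows exponentially.} The polynomial $Q_w$ is divisible by the two linear forms given by the rows of $g_w$. These rows have the shape $(A,-B)$ and $(-C,D)$ with $A,B,C,D\ge0$. Appending a letter to $w$ replaces one of them by $\pm(A+C,-B-D)$. Thus the rows created along a path are primitive integer vectors of strictly increasing $\ell^1$-norm, and no two of them are proportional.

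Suppose that $w\in\mathcal T$ had only one descendant in $\mathcal T$ at distance $n$. As $\mathcal T$ has no leaves, all vertices on the path to this descendant would carry the polynomial $Q_w$. This nonzero polynomial of degree $n-2$ would then have $n$ pairwise nonproportional linear factors, which is impossible. Hence $\mathcal T$ contains at least $2^j$ words of length $nj$, for every $j$.

\emph{All words of the tree are sifted.} Define $\xi\in X_N$ by taking $\xi_p=(s_1:s_2)$ if $s\not\equiv0\pmod p$, and any point of $\mathbb P^1(\Fp)$ otherwise. Let $w\in\mathcal T$. If $(g_w\xi)_p=(0:1)$, then $p$ divides the first coordinate of $g_ws$. By \eqref{EqZero}, the number $p$ is then a root of the nonzero polynomial $Q(x_w,y_w;g_ws\mid t_1,1)$, whose degree is at most $n-2$. Therefore $\omega(g_w\xi)\le n-2$. Since $\mathcal T$ is closed under taking prefixes, all its words are $(N,n)$-sifted.

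By the choice of $N$ we conclude that $2^j\le e^{\kappa nj}=2^{j/2}$ for all large $j$. This contradiction proves \eqref{EqGoal}.
\end{proof}

\section{Proof of Proposition~\ref{PropSieve}}\label{SecSieve}

We will show that, as long as the growth rate of sifted words is bounded away from zero, sieving by further primes lowers it by a definite amount. This follows the pattern of Tao's entropy decrement argument \cite{Tao}; a finite sieve is also combined with entropy estimates in the solution of the Gaussian moat problem \cite{OAI}. In our case the decrement comes from expansion, which was brought into sieve theory by Bourgain, Gamburd and Sarnak \cite{BGS}.

We need a spectral gap that depends only on the exponential size of a set of words. We obtain it by the method of Bourgain and Gamburd \cite{BG}, which builds on the multiplicity argument of Sarnak and Xue \cite{SX}, keeping track of the constants.

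\begin{lemma}\label{LemGap}
For every $0<h\le\log 2$ there are $c>0$ and $k_0$ with the following property. Let $k\ge k_0$, let $S$ be a set of at least $e^{hk}$ words of length $k$, and let $q$ be a squarefree integer whose prime factors are sufficiently large in terms of $h$ and $k$. Then the operator
\[
T=\frac1{|S|}\sum_{w\in S}g_w
\]
has norm at most $e^{-ck}$ on the orthogonal complement of the constants in $\ell^2(X_q)$.
\end{lemma}

The proof uses three known results. All $\ell^2$-norms are taken with respect to counting measure.
\begin{itemize}
\item[(a)] (Haagerup \cite[Lemma 1.5]{Haa}.) If a function $f$ on a finitely generated free group is supported in the ball of radius $R$, then convolution by $f$ has norm at most $2(1+R)^2\|f\|_2$ on $\ell^2$.
\item[(b)] (Dickson's classification.) For $p\ge5$, a proper subgroup of $\PSL_2(\Fp)$ lies in a Borel subgroup, or is cyclic or dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$. Hence a proper subgroup of $\SL_2(\Fp)$ is metabelian or has exponent dividing $120$. Also, for $p\ge7$ the group $\PSL_2(\Fp)$ is not a subquotient of $\SL_2(\mathbb F_{p'})$ for any prime $p'\ne p$.
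\item[(c)] (Varj\'u \cite[Theorem 3]{Var}, applied to $\SL_2$.) For every $\varepsilon>0$ there are $\delta,C_\varepsilon>0$ such that the following holds. Let $G=\SL_2(\Z/r\Z)$, where $r$ is squarefree and has no prime factor below an absolute constant. Let $\nu$ be a probability measure on $G$ with
\[
\|\nu\|_2>|G|^{-1/2+\varepsilon}\qquad\text{and}\qquad \nu(gH)<[G:H]^{-\varepsilon}
\]
for all $g\in G$ and all proper subgroups $H<G$. Then $\|\nu*\nu\|_2\le C_\varepsilon\|\nu\|_2^{1+\delta}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{LemGap}]
We measure length in $\Gamma=\SL_2(\Z)$ with respect to the generators $U^{\pm1},V^{\pm1}$. An element of length $R$ has entries of absolute value at most $2^R$. The commutator subgroup $\Gamma'$ is free and has index $12$, so its own word length is comparable with length in $\Gamma$. Below, $C$ denotes absolute constants, and $\varepsilon=10^{-5}h$.

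Let $\tau$ be the uniform probability measure on $\{g_w:w\in S\}$. Put $\check\tau(g)=\tau(g^{-1})$ and $\sigma=\check\tau*\tau$. Split $\tau$ along the cosets of $\Gamma'$ and apply (a) to each piece. This shows that convolution by $\tau$ on $\ell^2(\Gamma)$ has norm at most $Ck^2|S|^{-1/2}$, which is at most $e^{-hk/4}$ for $k\ge k_0(h)$. Therefore
\begin{equation}\label{EqKesten}
\|\sigma^{*j}\|_2\le e^{-hkj/2}\qquad (j\ge1).
\end{equation}
Fix a divisor $r>1$ of $q$. Let $G=\SL_2(\Z/r\Z)=\prod_{p\mid r}\SL_2(\Fp)$, let $\sigma_r$ be the image of $\sigma$ in $G$, and put $j_0=\lfloor(\log r)/(10^4k)\rfloor$.

\emph{Escape from subgroups.} We claim that
\begin{equation}\label{EqEscape}
\sigma_r^{*j}(gH)<[G:H]^{-\varepsilon}\qquad\text{for all } j\ge j_0,\ g\in G\text{ and proper subgroups } H<G .
\end{equation}
Let $r_1$ be the product of the primes $p\mid r$ for which $H$ does not surject onto $\SL_2(\Fp)$. If $p\mid r/r_1$, then $H\cap\SL_2(\Fp)$ is normal in $\SL_2(\Fp)$. It cannot be central: otherwise $\PSL_2(\Fp)$ would be a subquotient of the product of the other factors, hence of one of them, contrary to (b). So $H$ contains $\SL_2(\Fp)$ for each such $p$. It follows that $r_1>1$ and $[G:H]\le r_1^3$. In particular, $r_1$ is large in terms of $h$ and $k$.

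Put $i=\lfloor(\log r_1)/(10^4k)\rfloor\le j_0$. Let $Z$ be the set of elements of $\Gamma'$ that have length at most $4ki$ and reduce into $H$. For $u,v\in Z$, statement (b) shows that
\[
\bigl[[u^{120},v^{120}],[u^{120},v^{-120}]\bigr]\equiv1\pmod{r_1}.
\]
The left side is a nontrivial reduced word of length $1920$ in $u,v$. Its entries are at most $2^{7680ki}\le r_1^{0.6}$ in absolute value, so it is the identity matrix. Two elements of a free group that satisfy a nontrivial relation commute. Thus $Z$ lies in a cyclic subgroup of $\Gamma'$. The $m$th power of a nontrivial element of a free group has length at least $|m|$, so $|Z|\le Cki$.

If two elements $g_1,g_2$ of the support of $\sigma^{*i}$ lie in the same coset of $\Gamma'$ and both reduce into $gH$, then $g_1^{-1}g_2\in Z$. Hence at most $12|Z|$ elements of this support reduce into $gH$. By \eqref{EqKesten} and the Cauchy--Schwarz inequality,
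\[
\sigma_r^{*i}(gH)\le C(ki)^{1/2}e^{-hki/2}\le C(\log r_1)^{1/2}e^{hk/2}\,r_1^{-5\varepsilon}<r_1^{-3\varepsilon}\le[G:H]^{-\varepsilon}.
\]
For $j\ge i$, the number $\sigma_r^{*j}(gH)$ is an average of numbers $\sigma_r^{*i}(g'H)$. This proves \eqref{EqEscape}.

\emph{Flattening.} Taking $H=\{1\}$ in \eqref{EqEscape} gives $\|\sigma_r^{*j}\|_2\le|G|^{-\varepsilon/2}$ for $j\ge j_0$. Since $|G|$ is large, the constant $C_\varepsilon$ in (c) can be absorbed. We get $\|\sigma_r^{*2j}\|_2\le\|\sigma_r^{*j}\|_2^{1+\delta/2}$ whenever $j\ge j_0$ and $\|\sigma_r^{*j}\|_2>|G|^{-1/2+\varepsilon}$. Starting from $j_0$, the number of doublings for which the latter inequality can persist is bounded in terms of $h$. Also, $\|\sigma_r^{*j}\|_2$ does not increase with $j$. So there is an integer $M$, depending only on $h$, with
\begin{equation}\label{EqFlat}
\|\sigma_r^{*Mj_0}\|_2^2\le|G|^{-1+2\varepsilon}.
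\end{equation}

\emph{Multiplicity.} The action of $\SL_2(\Fp)$ on $\mathbb P^1(\Fp)$ is doubly transitive, so $\ell^2(\mathbb P^1(\Fp))=\CC\oplus\St_p$ with $\St_p$ irreducible of dimension $p$. The complement of the constants in $\ell^2(X_q)$ is therefore the orthogonal sum of the spaces $\St_r=\bigotimes_{p\mid r}\St_p$ over the divisors $r>1$ of $q$. Each $\St_r$ is an irreducible representation of $\SL_2(\Z/r\Z)$ of dimension $r$.

Let $\lambda$ be the norm of $T$ on $\St_r$. Then $\sigma$ acts on $\St_r$ as $T^*T$, which has the eigenvalue $\lambda^2$. The Plancherel formula and \eqref{EqFlat} give
\[
r\,\lambda^{4Mj_0}\le|G|\,\|\sigma_r^{*Mj_0}\|_2^2\le r^{6\varepsilon}\le r^{1/2}.
\]
Thus $\lambda\le r^{-1/(8Mj_0)}\le e^{-k/M}$, and the lemma holds with $c=1/M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropSieve}]
Fix $K$, and let $W_k(N)$ be the set of $(N,K)$-sifted words of length $k$. Since the starting point $\xi$ is arbitrary, every block of consecutive letters in a sifted word is sifted. So $|W_k(N)|$ is submultiplicative in $k$, and
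\[
h(N)=\lim_{k\to\infty}\frac{\log|W_k(N)|}{k}=\inf_{k\geq 1}\frac{\log|W_k(N)|}{k}
\]
exists in $[-\infty,\log2]$. Let $h$ be the infimum of $h(N)$ over all products $N$ of distinct primes from $\mathcal P$. We must show that $h\le0$.

Suppose that $h>0$, and take $c,k_0$ from Lemma~\ref{LemGap}. Choose $N_0$ with $h(N_0)<h+c/2$. Then choose $k\ge k_0$ with $k>(2\log2)/c$, so large that $S=W_k(N_0)$ satisfies
\[
e^{hk}\le|S|\le e^{(h+c/2)k}.
\]
Let $q$ be a product of distinct primes from $\mathcal P$ that do not divide $N_0$ and are large enough for Lemma~\ref{LemGap}. Put $E=\{\xi\in X_q:\omega(\xi)\le K\}$. For the uniform measure on $X_q$, the function $\omega$ is a sum of independent Bernoulli variables. Its mean is $\sum_{p\mid q}1/(p+1)$, and its variance is at most its mean. The hypothesis on $\mathcal P$ lets us make the mean as large as we like. By Chebyshev's inequality we may therefore choose $q$ so that $|E|\le e^{-ck}|X_q|$.

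We now use the usual bound for walks on an expander that are confined to a small set (cf.\ \cite{AKS}). Let $\Pi$ be multiplication by the indicator function of $E$, and let $J$ be the orthogonal projection of $\ell^2(X_q)$ onto the constants. Then $\|\Pi J\Pi\|=|E|/|X_q|$, and $\|T-J\|\le e^{-ck}$ by Lemma~\ref{LemGap}. Hence
\[
\|\Pi T\Pi\|\le2e^{-ck}.
\]
A word in $W_{kj}(N_0q)$ is a concatenation $u_1\dots u_j$ of words $u_i\in S$, and there is $\xi\in E$ with $g_{u_i}\cdots g_{u_1}\xi\in E$ for all $i\le j$. Counting all such tuples $(\xi,u_1,\dots,u_j)$, we find
\[
|W_{kj}(N_0q)|\le|S|^j\bigl\langle(\Pi T\Pi)^j\mathbf 1,\mathbf 1\bigr\rangle\le|X_q|\,\bigl(2e^{(h-c/2)k}\bigr)^j .
\]
Letting $j\to\infty$ gives $h(N_0q)\le h-c/2+(\log2)/k<h$, which contradicts the definition of $h$.
\end{proof}

\section{The depth conjecture over fields with roots of unity}\label{SecDepth}

Over a quadratically closed field, the case $d=1$ of Conjecture~\ref{ConjDepth} implies all the others. This is \cite[Corollary 6]{CGRR}, which was suggested by Goncharov. Theorem~\ref{ThmMain} allows the first step of that argument to be made over function fields.

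\begin{corollary}
Suppose that $\F$ contains a primitive $p$th root of unity for a set of primes $p$ with $\sum1/p=\infty$. If Conjecture~\ref{ConjDepth} holds over $\F$ for $d=1$, then it holds over $\F$ for $d=2$.
\end{corollary}

\begin{proof}
By assumption, the kernel of $\Db$ on $\mathcal L_{\ge2}(\F)$ is $\mathcal B(\F)$. So \eqref{EqMap} is injective for $d=2$, and it is surjective by Theorem~\ref{ThmMain}. Now suppose that $\Db^{[2]}z=(\Db\otimes1)\Db z=0$. Then the antisymmetric tensor $\Db z$ lies in $\mathcal B(\F)\otimes\mathcal L_{\ge2}(\F)$, hence in $\bigwedge^2\mathcal B(\F)$. By Theorem~\ref{ThmMain} it equals $\Db z'$ for some $z'$ of depth at most two. Then $z-z'\in\mathcal B(\F)$, so $z$ has depth at most two.
\end{proof}

Finally, we show that $\Li_{n-1,1}$ alone does not suffice in Theorem~\ref{ThmMain}, even if arbitrary rational functions are allowed as arguments.

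\begin{proposition}\label{PropNotEnough}
Let $\F=\CC(x,y)$ and $n\ge8$. Then $\LiL_3(x)\wedge\LiL_{n-3}(y)$ is not the truncated cobracket of a linear combination of elements $\LiL_{n-1,1}(z,z')$ and $\LiL_n(z)$ with $z,z'\in\F^\times$. In particular, these elements do not span $\mathcal D_2\mathcal L_n(\F)$.
\end{proposition}

\begin{proof}
Expand $z\in\F^\times$ as $z=c(z)\,x^{v(z)}(1+\rho(z)x+\cdots)$, with $c(z),\rho(z)\in\CC(y)$ and $c(z)\neq0$. Both $v$ and $\rho$ turn products into sums. Up to sign, the full cobracket sends $\LiL_a(z)$ to $\LiL_{a-1}(z)\wedge\log z$ for $a\ge3$, and $\LiL_2(z)$ to $\log(1-z)\wedge\log z$. Contracting $a-2$ times with $v$ and then with $v\wedge\rho$, we obtain a $\Q$-linear map $\mathcal B_a(\F)\to\CC(y)$ that kills $\LiL_a(1)$ and is otherwise given by
\[
\LiL_a(z)\longmapsto v(z)^{a-2}\bigl(v(1-z)\rho(z)-v(z)\rho(1-z)\bigr).
\]
For $a\ge3$ this expression equals $c(z)$ if $v(z)=1$, equals $(-1)^{a-1}/c(z)$ if $v(z)=-1$, and vanishes in all other cases. So it depends only on $z$ and the parity of $a$.

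Compose this map with a fixed $\Q$-linear functional $\CC(y)\to\Q$ that sends $1$ to $1$, and extend by zero to the other weights. Call the result $\lambda_a\colon\mathcal B(\F)\to\Q$. Define $\lambda'_a$ in the same way with $x$ and $y$ exchanged. Consider the functional
\[
\psi=\lambda_3\wedge\lambda'_{n-3}-\lambda_5\wedge\lambda'_{n-5}
\]
on $\bigwedge^2\mathcal B(\F)$. All four indices are at least $3$. Setting $t_2=0$ in \eqref{EqThree} gives
\[
\Db\,\LiL_{n-1,1}(z,z')=\sum_{\substack{a+b=n\\ a,b\ge2}}(-1)^b\,\LiL_a(zz')\wedge\LiL_b(z').
\]
By the parity property, the two terms of $\psi$ take the same value on this sum, so $\psi$ kills it. Also $\Db\LiL_n(z)=0$. On the other hand, $\psi\bigl(\LiL_3(x)\wedge\LiL_{n-3}(y)\bigr)=1$. This proves the first assertion, and the second follows from Theorem~\ref{ThmMain}.
\end{proof}

Thus the two results of \cite{CGRR} behave differently over $\CC(x,y)$. Radicals of the variables are necessary for the reduction to $\Li_{n-1,1}$ when $n\ge8$, but they are never necessary for surjectivity in depth two.

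\end{document}
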